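\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{Neel}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\edges}{\{x,y\}\in\mathcal{E}}

\begin{document}

\title{N\'eel order in the $S=1$ bilinear-biquadratic Heisenberg model\\
via the two-site density matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Lees' theorem on N\'eel order in the spin-1
bilinear-biquadratic model in dimensions $d\geq3$. The random loop model of the
original proof is replaced by the nonnegativity of one entry of the two-site
density matrix. The argument covers $-J_1\geq0.41J_2\geq0$ for $d=3$,
$-J_1\geq0.04J_2\geq0$ for $d=4$, and all nonzero couplings with
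$J_1\leq0\leq J_2$ for $d\geq5$. These regions contain those of the original
theorem.
\end{abstract}

\section{Introduction}

\subsection{Historical setting}

Up to a constant, a rotation invariant nearest neighbour interaction between
spins of size one has the form
\begin{equation}\label{ham}
H^{J_1,J_2}_\Lambda=-\sum_{\edges}
\left(J_1\,\bS_x\cdot\bS_y+J_2\,(\bS_x\cdot\bS_y)^2\right).
\end{equation}
For $d\geq3$ and low temperature, N\'eel order is expected throughout the
quadrant $J_1\leq0\leq J_2$. The known results rest on the infrared bounds of
Fr\"ohlich, Simon and Spencer \cite{FSS}. Dyson, Lieb and Simon \cite{DLS} carried
these over to quantum spins and settled the half-line $J_2=0$. Kennedy, Lieb and
Shastry \cite{KLS} sharpened the method with a nearest neighbour sum rule; see
\cite{BU} for a survey. Ueltschi \cite{U} treated the half-line $J_1=0$ for
$d\geq5$.

Inside the quadrant, Tanaka, Tanaka and Idogaki \cite{TTI} proved N\'eel order in
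the ground state for $d=2,3$ when $J_2/|J_1|$ is not too large. Lees proved
nematic order near $J_1=0$ in high dimension \cite{L1}, and then N\'eel order at
positive temperature for $-J_1/J_2>\alpha(d)$, with $\alpha(d)\to0$ as
$d\to\infty$ \cite{L}. This last theorem is our subject.

\subsection{Main result}

Let $\Lambda=(\mathbb{Z}/L\mathbb{Z})^d$ with $L\geq4$ even, and let $\mathcal{E}$
be its set of nearest neighbour edges. Write
$\langle\cdot\rangle_{\Lambda,\beta}$ for the Gibbs state of \eqref{ham}, write
$\|x\|$ for the graph distance from $0$ to $x$, and put
\begin{equation}
m_{L,\beta}=\frac1{|\Lambda|}\sum_{x\in\Lambda}(-1)^{\|x\|}
\langle S^3_0S^3_x\rangle_{\Lambda,\beta}.
\end{equation}

\begin{Neel}
Set $\alpha(3)=0.41$, $\alpha(4)=0.04$ and $\alpha(d)=0$ for $d\geq5$. Let
$d\geq3$ and $J_1\leq0\leq J_2$, with $J_1,J_2$ not both zero. If
$-J_1\geq\alpha(d)J_2$, then
\begin{equation}
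\liminf_{\beta\to\infty}\,\liminf_{L\to\infty}\,m_{L,\beta}\geq\frac1{1600}.
\end{equation}
\end{Neel}

This contains the theorem of \cite[Section 1.2]{L}, which is likewise proved on
the torus and with lower limits. It also contains the explicit region given
there, which requires $-J_1/J_2>0.45$ for $d=3$ and $-J_1/J_2>0.29$ for $d=4$.
The intermediate estimates in \cite[Theorem 6.1]{L} need a correction to their
constants. We prove them in corrected and strengthened form; see
Remark~\ref{rem}.

The difficulty identified in \cite{L} is to bound the double commutator of the
biquadratic term by the nearest neighbour spin correlation. In that paper each
spin is split into two spins $\frac12$, Nachtergaele's loop representation
\cite{N} is set up, and several four-spin correlations are converted into
connection probabilities. None of these steps is needed here. Rotation invariance
leaves two free parameters in the density matrix of an edge, and each of them is
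itself a matrix entry. The bound we need says exactly that one of these entries
is nonnegative, which is Marshall's sign rule \cite{M}. A single sum rule then
finishes the proof, with no case distinction and no trial state.

The other tools are known. Gaussian domination is from \cite{DLS,FILS} and the
Falk--Bruch inequality is from \cite{FB,DLS}; we include short proofs of both.
Betz, Klippel and Nauth \cite{BKN} mixed sum rules and completed a square, as we
do, for the loop models of \cite{U}. At $J_1=0$ our infrared bound \eqref{irb} is
that of \cite{U}. We have not been able to consult the text of \cite{TTI}. As we
recall it, their range for $d=3$ is about $-J_1/J_2>0.51$, which suggests that
they had the ground state form of \eqref{irb}, and we claim no priority for that
form. The only results we take from these papers without proof are three
tabulated values of a standard integral, listed in \eqref{Kvalues} and also used
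in \cite{L}.

Section~\ref{sec model} writes the interaction in a convenient basis.
Section~\ref{sec edge} bounds the double commutator. The theorem is proved in
Section~\ref{sec neel}.

\section{The spin-1 SU(2) invariant Heisenberg model}\label{sec model}

Throughout we write
\begin{equation}
a=-J_1,\qquad b=J_2,\qquad J=a+\frac b2,\qquad \kappa=\frac{a+3b}{2a+b}.
\end{equation}
As $a/b$ increases from $0$ to $\infty$, $\kappa$ decreases from $3$ to $\frac12$.

Let $|\sigma\rangle$, $\sigma=1,0,-1$, be the usual basis of $\mathbb{C}^3$. Thus
$S^3|\sigma\rangle=\sigma|\sigma\rangle$, and $V=(S^1+iS^2)/\sqrt2$ acts by
$|{-1}\rangle\mapsto|0\rangle\mapsto|1\rangle\mapsto0$. Conjugation by
$U=\prod_{\|x\|\text{ odd}}e^{i\pi S^2_x}$ reverses $S^1_x$ and $S^3_x$ at the odd
sites. On each edge it turns $-\bS_x\cdot\bS_y$ into
\begin{equation}
D=S^3\otimes S^3+V\otimes V+V^T\otimes V^T.
\end{equation}
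In the basis $|\sigma,\tau\rangle$ this matrix conserves $\sigma-\tau$. Its blocks
for $\sigma-\tau=\pm2,\pm1,0$ are, respectively,
\[
(-1),\qquad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix}.
\]
Squaring the blocks gives $D^2=1+Q$, where
$Q=\sum_{\sigma,\tau}|\sigma,\sigma\rangle\langle\tau,\tau|$ is the operator used
in \cite{U}. Hence, up to a constant, $U$ transforms \eqref{ham} into
\begin{equation}
H=-\sum_{\edges}h_{xy},\qquad h=aD+bQ.
\end{equation}
Let $\langle\cdot\rangle$ be the Gibbs state of $H$. We set
\begin{equation}
G(x)=\langle S^3_0S^3_x\rangle=(-1)^{\|x\|}\langle S^3_0S^3_x\rangle_{\Lambda,\beta},
\qquad u=G(e_1).
\end{equation}
Rotation invariance gives $\langle S^3_x\rangle=0$ and $G(0)=\frac23$. By lattice
symmetry $G$ is even, $\langle S^3_xS^3_y\rangle=G(x-y)$, and this equals $u$ on
every edge.

We also need the decomposition
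\begin{equation}\label{rpform}
h=J\,S^3\otimes S^3+\sum_jB_j\otimes B_j\qquad\text{with real matrices }B_j.
\end{equation}
To see it, write $Q=\sum_{\sigma,\tau}(|\sigma\rangle\langle\tau|)^{\otimes2}$ and
note that the three terms with $\sigma=\tau$ add up to
$\frac12(S^3)^{\otimes2}+\frac12((S^3)^2)^{\otimes2}+(|0\rangle\langle0|)^{\otimes2}$.

\section{The two-site density matrix}\label{sec edge}

The following lemma takes the place of the loop representation.

\begin{lemma}\label{lem dc}
We have $u\geq0$. If $f:\Lambda\to\mathbb{R}$ and $A=\sum_xf_xS^3_x$, then
\begin{equation}
\langle[A,[H,A]]\rangle\leq2(a+3b)\,u\sum_{\edges}(f_x+f_y)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the reduced density matrix of $\langle\cdot\rangle$ on an edge
$\{x,y\}$. Before conjugation by $U$ it is rotation invariant, so it is a scalar on
each of the subspaces of total spin $0,1,2$. On these $\bS_x\cdot\bS_y$ takes the
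distinct values $-2,-1,1$. Thus $R$ is a polynomial of degree at most two in $D$:
\[
R=r_0+r_1D+r_2Q,\qquad\text{and so}\qquad u=\Tr R\,(S^3\otimes S^3)=4r_1+2r_2.
\]
The matrices $h$ and $R$ vanish off the diagonal except at the following ten
entries. In each of them both spins change by the same amount $\delta$.
\begin{center}
\begin{tabular}{lcccc}
\hline\hline
entries & number & $\delta^2$ & $h$ & $R$\\
\hline
$|1,0\rangle\leftrightarrow|0,-1\rangle$,\quad
$|0,1\rangle\leftrightarrow|{-1},0\rangle$ & 4 & 1 & $a$ & $r_1$\\
$|0,0\rangle\leftrightarrow|1,1\rangle$,\quad
$|0,0\rangle\leftrightarrow|{-1},-1\rangle$ & 4 & 1 & $a+b$ & $r_1+r_2$\\
$|1,1\rangle\leftrightarrow|{-1},-1\rangle$ & 2 & 4 & $b$ & $r_2$\\
\hline\hline
\end{tabular}
\end{center}
Since $-H$ is nonnegative off the diagonal, all entries of $e^{-\beta H}$ are
nonnegative. The same then holds for its normalised partial trace $R$. Therefore
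$r_1,r_2\geq0$, and $u\geq0$.

Now $[A,[H,A]]=\sum_{\edges}[A,[A,h_{xy}]]$, and the double commutator multiplies
each entry of $h_{xy}$ by $(f_x+f_y)^2\delta^2$. By the table, the edge $\{x,y\}$
contributes $(f_x+f_y)^2$ times
\[
4ar_1+4(a+b)(r_1+r_2)+8br_2=2(a+3b)u-20\,b\,r_1\leq2(a+3b)u.\qedhere
\]
\end{proof}

\section{Occurrence of N\'eel order}\label{sec neel}

\subsection{Setting and results}

Let $\gamma(k)=\frac1d\sum_{i=1}^d\cos k_i$ and $\varepsilon(k)=2d(1-\gamma(k))$.
Write $\int$ for the average over $k\in[-\pi,\pi]^d$ and $t_+=\max(t,0)$. Define
$W_d=\int1/\varepsilon$ and
\begin{equation}
I_d=\int\gamma_+\sqrt{\frac{1+\gamma}{1-\gamma}},\quad
K_d=\int\sqrt{\frac{1+\gamma}{1-\gamma}},\quad
M_d=\int(1+3\gamma)_+\sqrt{\frac{1+\gamma}{1-\gamma}}.
\end{equation}
All four are finite for $d\geq3$. The integrals $I_d$ and $K_d$ are those of
\cite{L}.

\begin{theorem}\label{thm}
Let $d\geq3$, $\beta>0$ and $a,b\geq0$, not both zero. As $L\to\infty$ through even
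values,
\begin{equation}\label{three}
m_{L,\beta}+\frac{W_d}{\beta J}+o(1)\geq
\max\left\{u-I_d\sqrt{\kappa u},\ \ \frac23-K_d\sqrt{\kappa u},\ \
\frac{8-\kappa M_d^2}{48}\right\}.
\end{equation}
\end{theorem}

The first two bounds are included for comparison with \cite{L}. We only need the
third, which does not involve $u$. To evaluate it we reduce $M_d$ to $K_d$.

\begin{lemma}\label{lem int}
We have $M_d\leq1+\frac{31}6(K_d-1)+\frac3{4d}$ and $K_{d+1}\leq K_d$.
\end{lemma}

\begin{proof}
The shift $k\mapsto k+(\pi,\dots,\pi)$ reverses $\gamma$, so each integrand may be
replaced by its even part in $\gamma$. With $s=\sqrt{1-\gamma^2}$ this gives
$K_d=\int1/s$. The even part of $(1+3\gamma)_+(1+\gamma)$ equals $1+3\gamma^2$ for
$|\gamma|\leq\frac13$, and $1+\frac72\gamma^2-\frac12(1-2|\gamma|)^2$ otherwise.
Hence $M_d\leq\int(1+\frac72\gamma^2)/s$. The first claim now follows from
$\int\gamma^2=\frac1{2d}$ and the identity
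\[
\frac{1+\frac72\gamma^2}{s}
=1+\frac{31}6\Big(\frac1s-1\Big)+\frac32\gamma^2-\frac{(1-s)(3s-2)^2}{6s}.
\]
The mean of $d+1$ cosines is the average of the $d+1$ means obtained by omitting
one of them. Since $(1-\gamma^2)^{-1/2}$ is convex in $\gamma$, Jensen's
inequality gives the second claim.
\end{proof}

\begin{proof}[Proof of the main theorem]
The values $K_3=1.15672$, $K_4=1.09441$ and $K_5=1.06754$ are tabulated in
\cite{U,L}. We use only
\begin{equation}\label{Kvalues}
K_3\leq1.157,\qquad K_4\leq1.095,\qquad K_5\leq1.068.
\end{equation}
Lemma~\ref{lem int} and the assumption $a\geq\alpha(d)b$ give the following upper
bounds.
\begin{center}
\begin{tabular}{llll}
\hline\hline
$d$ & $M_d$ & $\kappa$ & $\kappa M_d^2$\\
\hline
$3$ & 2.062 & 1.874 & 7.97\\
$4$ & 1.679 & 2.815 & 7.94\\
$\geq5$ & 1.502 & 3 & 6.77\\
\hline\hline
\end{tabular}
\end{center}
In every case the third term in \eqref{three} is at least $0.03/48=1/1600$. Let
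$L\to\infty$ and then $\beta\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

\textbf{Gaussian domination.} For $v:\Lambda\to\mathbb{R}$ let
$Z(v)=\Tr e^{-\beta H(v)}$, where
\[
H(v)=H-J\sum_{\edges}(v_x-v_y)(S^3_x-S^3_y)+\frac J2\sum_{\edges}(v_x-v_y)^2.
\]
We show that $Z(v)\leq Z(0)$. By \eqref{rpform},
\[
-H(v)=\sum_{\edges}\Big(J(S^3_x-v_x)(S^3_y-v_y)+\sum_jB_{j,x}B_{j,y}\Big)
+dJ\sum_x(2v_xS^3_x-v_x^2).
\]
Cut the torus in half along two opposite planes that bisect edges. Identify the
halves by reflection and write $v=(v',v'')$. Every cut edge joins a site to its
mirror image, so
\[
-\beta H(v)=X(v')\otimes1+1\otimes X(v'')+\sum_iC_i(v')\otimes C_i(v'')
\]
with real matrices $X$ and $C_i$. By the Lie product formula,
\[
Z(v)=\lim_{n\to\infty}\Tr\Big[\big(e^{X(v')/n}\otimes e^{X(v'')/n}\big)
\Big(1+\frac1n\sum_iC_i(v')\otimes C_i(v'')\Big)\Big]^n.
\]
Multiplied out, this trace is a finite sum $\sum_\ell F_\ell(v')F_\ell(v'')$ with
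real $F_\ell$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{rp}
Z(v',v'')^2\leq Z(v',v')\,Z(v'',v'').
\end{equation}
Among the finitely many fields with values in the range of $v$, choose a
maximiser $w$ of $Z$ with the fewest edges on which $w_x\neq w_y$. If there is such
an edge, cut through it. By \eqref{rp} both $(w',w')$ and $(w'',w'')$ are
maximisers, and one of them has fewer such edges than $w$, a contradiction. Hence
$w$ is constant and $Z(v)\leq Z(w)=Z(0)$.

\textbf{The infrared bound.} Let $\hat G(k)=\sum_xG(x)\cos(k\cdot x)$ for $k$ in
the dual torus $\Lambda^*=\frac{2\pi}L\Lambda$. Fix $k\neq0$. Take $f_x$
proportional to $\cos(k\cdot x)$ with $\sum_xf_x^2=1$, and put
$A=\sum_xf_xS^3_x$. The function $f$ is an eigenvector of convolution with $G$ and
of the lattice Laplacian. Therefore
\[
\langle A^2\rangle=\hat G(k),\qquad
\sum_{\edges}(f_x+f_y)^2=2d(1+\gamma),\qquad
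H\Big(\frac{\eta f}{J\varepsilon}\Big)=H-\eta A+\frac{\eta^2}{2J\varepsilon}
\]
for real $\eta$. In an eigenbasis of $H$, with eigenvalues $\lambda_i$ and Gibbs
weights $p_i=e^{-\beta\lambda_i}/Z(0)$, define
\[
\mu_{ij}=|A_{ij}|^2\,\frac{p_i-p_j}{\lambda_j-\lambda_i}\geq0,
\]
where the quotient means $\beta p_i$ if $\lambda_i=\lambda_j$. Since
$\langle A\rangle=0$, Duhamel's formula gives
\[
\frac{\Tr e^{-\beta(H-\eta A)}}{Z(0)}
=1+\frac{\beta\eta^2}2\sum_{i,j}\mu_{ij}+O(\eta^3).
\]
By Gaussian domination the left side is at most
$e^{\beta\eta^2/(2J\varepsilon)}$. Together with Lemma~\ref{lem dc} this yields
\[
\sum_{i,j}\mu_{ij}\leq\frac1{J\varepsilon},\qquad
\sum_{i,j}\mu_{ij}(\lambda_i-\lambda_j)^2=\langle[A,[H,A]]\rangle
\leq4d(a+3b)\,u\,(1+\gamma).
\]
The quotient in $\mu_{ij}$ is at least $\beta\min(p_i,p_j)$ by the mean value
theorem, so
\[
\langle A^2\rangle
=\sum_{i,j}|A_{ij}|^2\Big(\frac{|p_i-p_j|}2+\min(p_i,p_j)\Big)
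\leq\sum_{i,j}\mu_{ij}\Big(\frac{|\lambda_i-\lambda_j|}2+\frac1\beta\Big).
\]
Applying Cauchy--Schwarz to the first term (this is the Falk--Bruch step), we
obtain
\begin{equation}\label{irb}
0\leq\hat G(k)\leq\sqrt{\kappa u}\,\sqrt{\frac{1+\gamma(k)}{1-\gamma(k)}}
+\frac1{\beta J\varepsilon(k)}\qquad(k\neq0).
\end{equation}

\textbf{The sum rule.} The averages of $\hat G$ and $\gamma\hat G$ over
$\Lambda^*$ are $\frac23$ and $u$, and $\hat G(0)=|\Lambda|m_{L,\beta}$. Hence, for
$\theta\in[0,1]$,
\[
m_{L,\beta}=\frac23(1-\theta)+\theta u
-\frac1{|\Lambda|}\sum_{k\neq0}\big(1-\theta+\theta\gamma(k)\big)\hat G(k).
\]
Replace the weight by its positive part, which is at most $1$, and insert
\eqref{irb}. The resulting Riemann sums converge for $d\geq3$, because the
summands are continuous away from $0$ and are $O(|k|^{-2})$. As $0\leq u\leq1$, we
get
\[
m_{L,\beta}+\frac{W_d}{\beta J}+o(1)\geq\frac23(1-\theta)+\theta u
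-\sqrt{\kappa u}\int(1-\theta+\theta\gamma)_+\sqrt{\frac{1+\gamma}{1-\gamma}}.
\]
The choices $\theta=1$ and $\theta=0$ give the first two bounds in \eqref{three}.
For $\theta=\frac34$ the right side is
\[
\frac16+\frac34u-\frac{M_d}4\sqrt{\kappa u}
=\frac{8-\kappa M_d^2}{48}+\frac34\Big(\sqrt u-\frac{M_d\sqrt\kappa}6\Big)^2,
\]
which gives the third. \qed

\begin{remark}\label{rem}
The loop probability in \cite[Theorem 6.1]{L} equals $u$, by Proposition 5.3(a) of
that paper. In the arXiv text, that theorem states the first two bounds of
\eqref{three}, in the limit, with $\frac14+\frac ba$ in place of $\kappa$ and $1$ in
place of $\frac23$.

With these constants the second bound is false, even after $1$ is changed to
$\frac23$. Take $b=0$ and $d=5$. If $\bS_{\rm e}$ and $\bS_{\rm o}$ are the total
spins of the two sublattices, then
\[
3|\Lambda|^2m_{L,\beta}
=\langle(\bS_{\rm e}-\bS_{\rm o})^2\rangle_{\Lambda,\beta}
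\leq2\langle\bS_{\rm e}^2+\bS_{\rm o}^2\rangle_{\Lambda,\beta}
\leq|\Lambda|(|\Lambda|+2),
\]
so $m_{L,\beta}\leq\frac13+o(1)$. On the other hand, Anderson's bound \cite{A},
$-\bS_0\cdot\sum_{\|y\|=1}\bS_y\leq2d+1$, gives $u\leq\frac{11}{30}$, so
$\frac23-K_5\sqrt{u/4}>0.34$.

The cause is a factor $2$. The Duhamel bound of \cite{DLS} is $1/(a\varepsilon)$ in
the present normalisation, and both estimates in \cite{L} use it as
$1/(2a\varepsilon)$. Restoring this factor turns $\frac14+\frac ba$ into
$\frac12+\frac{2b}a$, which is at least $\kappa$. Thus Theorem~\ref{thm} implies
both corrected estimates. It also implies the first estimate as printed when
$b\geq1.18a$; we do not claim that printed constant for smaller $b$. The whole
region of N\'eel order that \cite{L} deduces from the printed constants is covered
by our main theorem.
\end{remark}

\end{document}
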